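# A short proof of the Hoffman–Rudolph–Jong isomorphism theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof that a $\mathbf p$-endomorphism is isomorphic to the one-sided Bernoulli shift $B^+(\mathbf p)$ if and only if it is tree very weak Bernoulli. The proof consists of two elementary lemmas and Baire's theorem. The main device is a tower that can still be read from the labels of the inverse branches after they have been rearranged inside it. As a by-product, we extend Jong's classification of finite group extensions to compact groups.

## 1. The theorem

### Definitions

Let $\mathbf p=(p_1,\dots,p_s)$ be a probability vector with positive entries, and let $I=\{1,\dots,s\}$. The system $B^+(\mathbf p)$ is the shift on $I^{\{0,1,2,\dots\}}$ with the product measure given by $\mathbf p$.

Let $T$ be a measure-preserving map of a Lebesgue probability space $(X,\mathcal B,\mu)$. A **colouring** (a "tree partition" in [J]) is a measurable map $K:X\to I$ such that almost every $x$ has exactly one preimage $T_ax$ of each colour $a$, and this preimage has conditional probability $p_a$. Following [R], we call $T$ **$\mathbf p$-uniform** if it has a colouring. Jong's **$\mathbf p$-endomorphisms** are the $\mathbf p$-uniform maps of entropy $-\sum p_a\log p_a$. We will not need this entropy assumption.

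Fix a colouring $K$. For a word $v=v_1\cdots v_n$ over $I$, put
$$|v|=n,\qquad T_v=T_{v_1}\circ\cdots\circ T_{v_n},\qquad w_v=p_{v_1}\cdots p_{v_n},\qquad \sigma v=v_2\cdots v_n .$$
Then $TT_v=T_{\sigma v}$ and $K(T_vx)=v_1$. For measurable $C$ and integrable $f$,
$$\int_{T^{-n}C}f\,d\mu=\int_C\ \sum_{|v|=n}w_v\,f(T_vx)\,d\mu(x). \tag{1}$$
In particular, preimages of null sets under $T$ and the $T_v$ are null. We ignore null sets throughout.

A **tree automorphism** of height $n$ is a length-preserving bijection $A$ of the words of length at most $n$ with $A\sigma=\sigma A$ and $w_{Av}=w_v$. These bijections form a finite group. For maps $\alpha,\beta$ from nonempty words to a compact metric space $(R,d)$, define the pseudometric
$$\bar t_n(\alpha,\beta)=\min_A\ \frac1n\sum_{0<|v|\le n}w_v\,d\big(\alpha(Av),\beta(v)\big).$$

For measurable $g:X\to R$, the **tree name** of $x$ is $\tau^g_x(v)=g(T_vx)$. A change of colouring changes each tree name by a tree automorphism, so $\bar t_n(\tau^g_x,\tau^g_y)$ does not depend on the colouring.

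The pair $(T,g)$ is **tree very weak Bernoulli (tvwB)** if, for every $\varepsilon>0$ and all large $n$, there is a set of measure at least $1-\varepsilon$ any two of whose points satisfy $\bar t_n(\tau^g_x,\tau^g_y)<\varepsilon$. The map $T$ is **tvwB** if $(T,g)$ is tvwB for all $R$ and $g$. These are the definitions of [J, §1.3].

By (1), the map $\pi_K(x)=(K(T^nx))_{n\ge0}$ is a factor map onto $B^+(\mathbf p)$. Let $\mathcal F_K$ be the $\sigma$-algebra generated by $\pi_K$. We say that $K$ **generates** if $\mathcal F_K=\mathcal B$. Since the spaces are Lebesgue, this means that $\pi_K$ is an isomorphism. Let $\mathcal K$ be the space of all colourings, with metric $\rho(K,K')=\mu(K\ne K')$.

**Theorem 1.** *A $\mathbf p$-uniform map is tvwB if and only if it is isomorphic to $B^+(\mathbf p)$. In that case the generating colourings form a dense $G_\delta$ subset of $\mathcal K$.*

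We assume $s\ge2$. (If $s=1$, then $\iint\bar t_n(\tau^g_x,\tau^g_y)=\iint d(g(x),g(y))$, and both conditions say that $X$ is a point.)

### Previous proofs

Hoffman and Rudolph [HR] proved the equivalence for $\mathbf p$-endomorphisms with $\mathbf p=(1/s,\dots,1/s)$. Jong [J, Theorem 2.4.1] proved it for every $\mathbf p$. The two proofs I know both adapt Ornstein's theory [O].

- The joinings proof ([HR]; [J, Chapter 3]) develops one-sided joinings and decomposes them over tree automorphisms using the marriage lemma. It then needs a finitely determined property, a strong Rokhlin lemma and a copying lemma before applying Baire's theorem.
- The proof in [J, Chapter 2], based on joint work of del Junco and Jong, avoids joinings. It uses a tree ergodic theorem, a strong Rokhlin lemma, the finitely determined property, a perturbation lemma, a strong Sinai theorem, a copying lemma and a final iteration.

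Jong also gives an elementary proof when the $p_a$ are pairwise distinct [J, §2.5]. In that case there is only one colouring.

### What is new

The proof in Section 2 uses no joinings, entropy, ergodic theorem, finitely determined property, Sinai theorem or copying of distributions. It rests on two observations.

1. Every colouring already has exactly the Bernoulli distribution, so we only need to make one generate. Apply the tvwB property to a function that includes the current colouring. The resulting tree matchings then give a *small* recolouring of a tower.
2. The tower can be built so that its levels remain measurable with respect to the new colour process, *however* it is recoloured.

Several ingredients are borrowed. Painting one tree name on a tower is as in [J, Proposition 2.4.7] and goes back to Ornstein. The use of Baire's theorem for isomorphism problems is due to Burton and Rothstein; see [BKS]. Our tower is built from a synchronizing word, an idea familiar from road colouring [AGW, Y], coupling from the past [PW] and marker codes [KS].

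Section 2 is the entire proof of Theorem 1. Sections 3 and 4 contain supplementary results.

## 2. Proof of Theorem 1

**Lemma 2 (a tower that survives recolouring).** *Let $K$ be a colouring, $N\ge1$, $\varepsilon>0$, and let $D\ge0$ be integrable. There is a measurable set $C$ whose levels $L_n=T^{-n}C$, $1\le n\le N$, are disjoint and have the following properties, where $W=L_1\cup\dots\cup L_N$.*

- *(a) $\mu(W)>1-\varepsilon$.*
- *(b) $N\int_CD\,d\mu\le\int_XD\,d\mu$.*
- *(c) If $K'$ is any colouring equal to $K$ outside $W$, then every $L_n$ belongs to $\mathcal F_{K'}$.*

*Proof.* Let $M=(k+1)N$, with $k$ large. Consider a clock with states $0,\dots,M$, on which the colour $a$ acts by
$$\theta_a(j)=j+1 \pmod{M+1},\qquad\text{with the single exception }\theta_1(0)=0 .$$
We claim that, for any colouring $K$, the equation
$$c(x)=\theta_{K(x)}\big(c(Tx)\big) \tag{2}$$
has a unique solution $c:X\to\{0,\dots,M\}$, and that this solution is $\mathcal F_K$-measurable.

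Indeed, $\theta_1^M$ sends every state to $0$, and the i.i.d. sequence $\pi_K(x)$ almost surely contains $M$ consecutive $1$'s. Hence, for all large $n$,
$$\theta_{K(x)}\circ\theta_{K(Tx)}\circ\dots\circ\theta_{K(T^nx)}$$
is a constant map whose value does not depend on $n$. This value is an $\mathcal F_K$-measurable solution of (2). Iterating (2) shows that every solution equals it.

Put $B_j=\{c=j\}$. By (2),
$$B_{j+1}=T^{-1}B_j\quad(1\le j<M),\qquad B_1=T^{-1}B_0\cap\{K\ne1\}.$$
Thus $\mu(B_1)=\dots=\mu(B_M)=(1-p_1)\mu(B_0)$, and every $B_j$ has measure at most $1/((1-p_1)M)$.

The $N$ sets
$$C_r=B_r\cup B_{r+N}\cup\dots\cup B_{r+(k-1)N},\qquad 1\le r\le N,$$
are disjoint, so one of them, $C=C_r$, satisfies (b). Its levels are disjoint and each is a union of sets $B_j$. Their union $W=B_{r+1}\cup\dots\cup B_{r+kN}$ omits only $N+1$ of the $B_j$. This gives (a) for large $k$.

Finally, if $x\in W$, then $c(x)\ge2$, so $c(Tx)\ne0$ and $\theta_a(c(Tx))$ does not depend on $a$. Therefore $c$ also solves (2) for any $K'$ as in (c). By the claim applied to $K'$, the function $c$ is $\mathcal F_{K'}$-measurable. This proves (c). ∎

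**Lemma 3 (recolouring).** *Let $T$ be tvwB, $K$ a colouring, $E\in\mathcal B$ and $0<\varepsilon<1$. There are a colouring $K'$ and a set $E'\in\mathcal F_{K'}$ with $\rho(K,K')<3\varepsilon$ and $\mu(E\triangle E')<3\varepsilon$.*

*Proof.* All branches $T_v$ below are those of $K$. Let $g=(K,1_E)$, and give $I\times\{0,1\}$ the discrete metric. By tvwB, there are $N$ and a point $y$ such that
$$D(x)=\bar t_N(\tau^g_x,\tau^g_y)$$
is less than $\varepsilon$ on a set of measure at least $1-\varepsilon$. Since $D\le1$, we have $\int D\,d\mu\le2\varepsilon$.

Let $A_x$ be the first tree automorphism, in some fixed order, that attains the minimum defining $D(x)$. It depends measurably on $x$.

Take $C$ and $W$ from Lemma 2. Each point of $W$ is uniquely of the form $T_{A_xv}x$ with $x\in C$ and $0<|v|\le N$. Define $g'=(K',1_{E'})$ by
$$g'(T_{A_xv}x)=g(T_vy)\quad\text{on }W,\qquad g'=(K,0)\quad\text{outside }W.$$
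In particular,
$$K'(T_{A_xv}x)=v_1. \tag{3}$$

*$K'$ is a colouring.* Each fibre of $T$ is either disjoint from $W$ or contained in it. In the first case its colours are unchanged. In the second it has the form $\{T_{A_x(au)}x:a\in I\}$ with $x\in C$ and $|u|<N$. The point indexed by $a$ has new colour $a$ and conditional probability $w_{A_x(au)}/w_{A_xu}=p_a$.

*The change is small.* By (1), (a) and (b),
$$\mu(g\ne g')\le\mu(X\setminus W)+N\int_CD\,d\mu<3\varepsilon .$$

*$E'$ belongs to $\mathcal F_{K'}$.* If $z=T_{A_xv}x$, then $T^iz=T_{A_x\sigma^iv}x$ for $0\le i<|v|$. By (3), the sequence $\pi_{K'}(z)$ therefore begins with $v$. Writing $[v]$ for the corresponding cylinder, we get
$$E'=\bigcup_{0<|v|\le N,\ T_vy\in E}\big(L_{|v|}\cap\pi_{K'}^{-1}[v]\big).$$
This set belongs to $\mathcal F_{K'}$ by (c). ∎

**Proof that tvwB implies Bernoulli.** The nonempty metric space $\mathcal K$ is complete. Indeed, by Borel–Cantelli a Cauchy sequence has a subsequence that is eventually constant at almost every point, hence at all $s$ preimages of almost every point. Its limit is therefore a colouring.

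For $E\in\mathcal B$ and $m\ge1$, let
$$U(E,m)=\{K\in\mathcal K:\ \mu(E\triangle\pi_K^{-1}Z)<1/m\text{ for some finite union of cylinders }Z\}.$$
If $Z$ depends on the first $\ell$ coordinates, then $\mu(\pi_K^{-1}Z\triangle\pi_{K'}^{-1}Z)\le\ell\rho(K,K')$. So $U(E,m)$ is open. It is dense by Lemma 3, because the sets $\pi_{K'}^{-1}Z$ are dense in $\mathcal F_{K'}$.

Intersect the $U(E,m)$ over all $m$ and a countable dense family of sets $E$. The intersection is exactly the set of generating colourings. By Baire's theorem it is a dense $G_\delta$, and any $K$ in it gives an isomorphism $\pi_K$.

**Proof that Bernoulli implies tvwB.** The tvwB property is invariant under isomorphism, so we work on $B^+(\mathbf p)$, with $T_vx=vx$. Given $g$ and $\varepsilon$, choose an $R$-valued function $h$ of finitely many coordinates, say the first $\ell$, with $\int d(g,h)\,d\mu<\varepsilon^2/3$.

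The identity automorphism and (1) give $\int\bar t_n(\tau_x^g,\tau_x^h)\,d\mu<\varepsilon^2/3$. Hence $\bar t_n(\tau^g_x,\tau^h_x)<\varepsilon/3$ on a set of measure at least $1-\varepsilon$. Also $h(vx)=h(vy)$ when $|v|\ge\ell$, so for large $n$ and all $x,y$,
$$\bar t_n(\tau^h_x,\tau^h_y)\le \ell\operatorname{diam}(R)/n<\varepsilon/3.$$
The triangle inequality completes the proof of Theorem 1. ∎

## 3. Two complements

Hoffman and Rudolph state the criterion for a single generating function. For completeness we prove the known reduction to that form ([HR, Lemma 2.5]; [J, Proposition 2.4.3]).

**Proposition 4.** *If $(T,g)$ is tvwB and the functions $g\circ T^i$, $i\ge0$, generate $\mathcal B$, then $T$ is tvwB.*

*Proof.* Put $\Delta_n(f)=\iint\bar t_n(\tau^f_x,\tau^f_y)\,d\mu\,d\mu$. By Fubini's theorem and the Markov and triangle inequalities, $(T,f)$ is tvwB exactly when $\Delta_n(f)\to0$.

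Distances to a finite $\delta$-net map a compact metric space into some $(\mathbb R^m,\|\cdot\|_\infty)$, changing distances by at most $2\delta$. So it suffices to treat bounded $f:X\to\mathbb R^m$.

Approximate $f$ in $L^1$ by $h=F(g,g\circ T,\dots,g\circ T^{\ell-1})$, where $F$ is Lipschitz, with constant $\Lambda$ for the sum metric. Tree automorphisms commute with $\sigma$, so treating the first $\ell$ levels separately gives
$$\Delta_n(h)\le\Lambda\ell\,\Delta_n(g)+2\ell\|h\|_\infty/n\longrightarrow0.$$
By (1), $\Delta_n(f)\le\Delta_n(h)+2\|f-h\|_1$. The last term can be made arbitrarily small. ∎

Theorem 1 also gives [J, Proposition 3.4.3]: *if $p_a=p_b$ for some $a\ne b$, then $B^+(\mathbf p)$ has uncountably many automorphisms.* Exchanging the colours $a,b$ on $T^{-1}E$, for $E$ of small positive measure, shows that $\mathcal K$ has no isolated points. A dense $G_\delta$ in $\mathcal K$ is therefore uncountable.

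## 4. Compact group extensions

Jong's second theorem [J, Theorem 5.1.1′] classifies tvwB extensions of $B^+(\mathbf p)$ by a finite group. He leaves the compact case open [J, Remark 5.2.3]. Theorem 1 and Lemma 2 lead to a short proof of both cases.

In this section $(X,\mu,T)=B^+(\mathbf p)$, and $G$ is a compact metrizable group with a bi-invariant metric $d\le1$. Let $\mathcal C$ be the space of measurable maps $X\to G$, with the complete metric $d_1(\varphi,\psi)=\int d(\varphi,\psi)\,d\mu$. Maps depending on finitely many coordinates are dense in $\mathcal C$.

For $\varphi\in\mathcal C$, let $T_\varphi(x,\gamma)=(Tx,\varphi(x)\gamma)$ on $X\times G$, with the product of $\mu$ and Haar measure. This map is $\mathbf p$-uniform, with inverse branches
$$(x,\gamma)\mapsto\big(vx,\ \varphi_{|v|}(vx)^{-1}\gamma\big),\qquad\text{where }\varphi_n(z)=\varphi(T^{n-1}z)\cdots\varphi(z).$$

**Theorem 5.** *If $T_\varphi$ and $T_\psi$ are tvwB, they are isomorphic by a map $h(x,\gamma)=(Sx,\xi(x)\gamma)$, where $S$ is an automorphism of $B^+(\mathbf p)$ and $\xi\in\mathcal C$.*

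Let $H$ be the group of all maps $h$ of this form. Each $S$ equals $\pi_K$ for a unique generating colouring $K$. We identify $h$ with $(K,\xi)$ and use the metric $\rho+d_1$. By Theorem 1, $H$ is a dense $G_\delta$ in $\mathcal K\times\mathcal C$, so it is completely metrizable. Right translations have the form $(K,\xi)\mapsto(K\circ S,(\xi\circ S)\zeta)$ and are isometries.

Let $H$ act on $\mathcal C$ by $T_{h\varphi}=hT_\varphi h^{-1}$. For all $\varphi,\psi\in\mathcal C$,
$$d_1(h\varphi,\psi)=\int d\big(\xi(Tz)\varphi(z)\xi(z)^{-1},\ \psi(\pi_Kz)\big)\,d\mu(z). \tag{4}$$
The right side is continuous in $(K,\xi)$ on all of $\mathcal K\times\mathcal C$. This is clear if $\psi$ depends on finitely many coordinates. It follows in general by approximation, since every $\pi_K$ preserves $\mu$. Taking $\psi=h_0\varphi$ shows that $h\mapsto h\varphi$ is continuous at each $h_0$.

**Lemma 6.** *Every orbit $H\varphi$ is dense in $\mathcal C$. If $T_\varphi$ is tvwB and $U$ is a neighbourhood of the identity in $H$, then $\overline{U\varphi}$ is a neighbourhood of $\varphi$.*

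*Proof.* Give $I\times G$ the sum of the discrete metric and $d$. Under $T_\varphi$, the function $(x,\gamma)\mapsto(x_0,\gamma)$ has tree names
$$\alpha^\varphi_{x,\gamma}(v)=\big(v_1,\ \varphi_{|v|}(vx)^{-1}\gamma\big).$$
Let $\psi$ depend on the first $\ell\ge2$ coordinates, and put $D_n(x)=\bar t_n(\alpha^\varphi_{x,\gamma},\alpha^\psi_{x,\gamma})$. By bi-invariance, the cost of each tree automorphism is independent of $\gamma$. Let $A_x$ be the first minimizer.

Apply Lemma 2 to the colouring $x\mapsto x_0$, with height $n$, error $1/n$ and function $D_n$. For $z=(A_xv)x$ with $x\in C$ and $0<|v|\le n$, set
$$K(z)=v_1,\qquad \xi(z)=\psi_{|v|}(vx)^{-1}\varphi_{|v|}(z).$$
Outside $W$, set $K(z)=z_0$ and $\xi(z)=e$. As in Lemma 3, $K$ is a colouring and $\pi_K(z)$ begins with $v$. The distance from $(K,\xi)$ to the identity is $n\int_CD_n\le\int D_n$.

If $|v|\ge\ell$, cancellation gives
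$$\xi(Tz)\varphi(z)\xi(z)^{-1}=\psi(vx)=\psi(\pi_Kz).$$
So the right side of (4) is less than $\ell/n$. Since $H$ is dense in $\mathcal K\times\mathcal C$, there is $h_n\in H$ with
$$d_1(h_n\varphi,\psi)<\ell/n,\qquad \operatorname{dist}(h_n,\mathrm{id})<\int D_n\,d\mu+1/n. \tag{5}$$
This proves that $H\varphi$ is dense.

Now suppose that $T_\varphi$ is tvwB and that $U$ contains the $3\varepsilon$-ball about the identity. Choose $N$ and a name $\beta$ of height $N$ such that
$$\int\bar t_N(\alpha^\chi_{x,\gamma},\beta)\,d\mu(x)\,d\gamma<\varepsilon \tag{6}$$
holds for $\chi=\varphi$. The identity automorphism gives $\int D_N\le Nd_1(\varphi,\psi)$. Hence (6) also holds for $\chi=\psi$ whenever $\psi$ lies in a suitable fixed ball about $\varphi$.

We now tile, as in [J, Proposition 2.4.6]. Extend $\beta$ by $\beta(uv)=\beta(u)$ whenever $0<|u|\le N$ and $N$ divides $|v|$. Matching subtrees of height $N$ optimally, one generation after another, gives for every name $\alpha$
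$$\bar t_{kN}(\alpha,\beta)\le\frac1k\sum_{j=0}^{k-1}\ \sum_{|v|=jN}w_v\,\bar t_N\big(u\mapsto\alpha(uv),\ \beta\big).$$
By (1) for $T_\chi$, inequality (6) therefore persists with $kN$ in place of $N$, for both $\chi=\varphi$ and $\chi=\psi$. So $\int D_{kN}<2\varepsilon$ for all $k$, and (5) gives $\psi\in\overline{U\varphi}$. Such $\psi$ are dense in the chosen ball. ∎

*Proof of Theorem 5.* We use a standard back-and-forth argument. For open $V\subset H$, let $O_\varphi(V)$ be the interior of $\overline{V\varphi}$. If $h\in V$, Lemma 6 applied to $h\varphi$ and $Vh^{-1}$ gives $h\varphi\in O_\varphi(V)$. The same holds for $\psi$.

Call a pair $(V,V')$ of open sets *good* if $O_\varphi(V)\cap O_\psi(V')\ne\emptyset$. The pair $(H,H)$ is good because orbits are dense. If $(V,V')$ is good, some $h\in V$ has $h\varphi\in O_\psi(V')$. The pair then stays good when $V$ is replaced by any open neighbourhood of $h$. We can shrink $V'$ in the same way.

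This gives good pairs $(V_n,V_n')$ with $\overline{V_{n+1}}\subset V_n$ and $\overline{V'_{n+1}}\subset V'_n$, whose diameters tend to zero in a complete metric on $H$. They shrink to points $h$ and $h'$. By continuity, the intersecting sets $\overline{V_n\varphi}$ and $\overline{V'_n\psi}$ shrink to $h\varphi$ and $h'\psi$. Thus $h\varphi=h'\psi$, and $h'^{-1}h$ is the required isomorphism. ∎

Jong also states his theorem for free measure-preserving actions of a finite group $G$ commuting with a tvwB map [J, Theorem 5.1.1]. A measurable fundamental domain presents such a map as a skew product over its quotient by $G$. The projection identifies the weighted trees of preimages, so the quotient is $\mathbf p$-uniform and tvwB. By Theorem 1 it is isomorphic to $B^+(\mathbf p)$, and Theorem 5 applies.
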